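\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A weight process applied to acyclic list colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c{c}alves, Montassier and Pinlou used entropy compression to show that lists of size $\frac32\Delta^{4/3}+O(\Delta)$ suffice to color acyclically a graph with maximum degree $\Delta$. We lower the order of magnitude of this bound: for large $\Delta$, lists of size $\Delta^{4/3}/(\log\log\Delta)^{c}$ suffice, where $c>0$ is an absolute constant. No assumption is made on the graph. The main tool is a local random process for graphs whose neighborhoods contain no large near-clique.
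\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma~\cite{EL} and entropy compression, as applied in~\cite{AMR,GMP}, need a randomly colored vertex to lie in a bounded expected number of forbidden configurations. Johansson~\cite{Joh} went past this threshold for triangle-free graphs, by coloring in rounds and maintaining weights that behave as martingales (see also~\cite{MR,Mar}). Triangles give such weights a harmful drift. For graphs excluding a fixed clique, a recent preprint~\cite{OAI} offsets this drift by local adjustments of the weights.

For acyclic coloring, the relevant graph has pairs of vertices as its vertices, two pairs being adjacent when they are the diagonals of a $4$-cycle. It may contain large cliques. We observe that its neighborhoods cannot contain a large set that is almost a clique, and we prove that this is enough to cancel the drift.

Section~\ref{sec:acyclic} states the bound and derives it from a theorem on weight processes. That theorem is proved in Section~\ref{sec:general}, apart from the drift estimate, which occupies Section~\ref{sec:drift}. Graphs are finite and logarithms are natural.

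\section{Acyclic coloring of graphs}\label{sec:acyclic}

A proper coloring is \emph{acyclic}~\cite{Gru} if every cycle receives at least three colors. We write $\chi_a(G)$ for the least number of colors in such a coloring. The \emph{acyclic choice number} $\chi_a^l(G)\ge\chi_a(G)$ is the least $q$ such that an acyclic coloring can be chosen from any lists of size $q$.

Alon, McDiarmid and Reed~\cite{AMR} proved $\chi_a(G)\le\lceil50\Delta^{4/3}\rceil$, and found graphs needing $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ colors. The leading constant was lowered to $6.59$ in~\cite{NPS}, to $2.835$ in~\cite{SV}, and to $\frac32$ by Gon\c{c}alves, Montassier and Pinlou~\cite{GMP}, whose bound also holds for lists. Kirousis and Livieratos~\cite{KL} give any constant above $4^{-1/3}$. Smaller orders of magnitude are known when suitable bipartite subgraphs are excluded~\cite{CCP,LYS}. Our bound applies to all graphs.

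\begin{theorem}\label{thm:main}
If $\Delta$ is large enough, then every graph $G$ with maximum degree at most $\Delta$ satisfies
\[
\chi_a(G)\le\chi_a^l(G)\le\frac{\Delta^{4/3}}{(\log\log\Delta)^{1/10000}}.
\]
\end{theorem}

The exponent is not optimized. We now state the tool behind the proof.

A graph $\Gamma$ is \emph{$(d,b)$-loose} if its maximum degree is at most $d$ and the following holds for every integer $Y$ with $b\le Y\le d^{1/3}$: every set $S$ of at least $d/Y$ vertices lying in one neighborhood has an element that is non-adjacent to at least $d/Y^3$ other elements of $S$. This property passes to induced subgraphs.

For weights $x$ on $V(\Gamma)$, write $x(S)=\sum_{e\in S}x_e$. In a \emph{weight process}, Step $j$ starts with weights $x^j\ge0$. Some vertices of positive weight are \emph{picked}, and an update rule then produces $x^{j+1}$. Independent random variables attached to the elements of a process are called \emph{seeds}.

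\begin{theorem}\label{thm:process}
Let $w$ be a large enough integer, $T=w^{20}$ and $\delta=1/T$. Let $b\ge2^{w^{800}}$ be an integer, $B=b^{\exp(w^{400})}$ and $d\ge B$. Every $(d,b)$-loose graph has an update rule with the following properties for $j\le T$, when all weights start at $x_0=w/(4d)$.
\begin{enumerate}[(a)]
\item $x^{j+1}_e$ depends only on the weights, picks and fresh update seeds of Step $j$ within distance $10$ of $e$.
\item $x_e^{j+1}=0$ if $x_e^j=0$, or if $e$ or a neighbor of $e$ is picked at Step $j$.
\item $x_e^j\le B/d$, and $x^j(N(e))\le w$ whenever $x_e^j>0$.
\item If at each step, given the past, the vertices are picked independently with probabilities $\delta x_e^j$, then $x_0/2\le\E x_e^j\le x_0$ for every $e$.
\end{enumerate}
\end{theorem}

For the rest of this section, put $\Lambda=\log\Delta$ and
\begin{gather*}
g=\lceil(\log\Lambda)^{1/10000}\rceil,\quad w=g^7,\quad b=\lceil\Lambda\rceil,\quad \ell=\lceil e^{\sqrt\Lambda}\rceil,\quad d=g^6\ell^2,\\
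D=g^2\Delta^{2/3},\qquad D_0=g^{-3}\Delta^{2/3}.
\end{gather*}
Take $T,\delta,B,x_0$ from Theorem~\ref{thm:process}, and let $R=T^2$. Since $w^{800}=o(\log\Lambda)$, we have $b\ge2^{w^{800}}$, $B^w=\ell^{o(1)}$ and $\ell^R=\Delta^{o(1)}$. Also $x_0=g/(4\ell^2)$. Let $q$ be the largest multiple of $\ell$ not exceeding $\Delta^{4/3}/g$. Fix lists $L(v)$ of size $q$, and put $\rho=2\ell/q$.

\subsection{Shortening the lists}

A \emph{node} is a couple $(v,c)$ with $c\in L(v)$. Split the nodes at each vertex into $\ell$ \emph{slots} of size $q/\ell$. A \emph{sample} is a set with at most one node in each slot. As in~\cite{AMR}, vertices with many common neighbors are treated separately. Within a sample, we use the following terms.
\begin{itemize}
\item Two nodes of the same color form a \emph{special pair} if their vertices are adjacent or have more than $D$ common neighbors. Otherwise they form a \emph{link} if their vertices have more than $D_0$ common neighbors.
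\item A \emph{conflict} consists of four nodes on a $4$-cycle, alternating between two colors, such that neither diagonal is a special pair. It is \emph{heavy} if both diagonals are links, and \emph{light} otherwise.
\item $\Gamma$ is the graph on the links in which the diagonals of each heavy conflict are adjacent.
\item A \emph{bond} is a special pair, a link, a conflict, or a \emph{sibling pair}, that is, two nodes at the same vertex.
\item A \emph{return chain} for a color $c$ is a sequence of at most $2R$ bonds in which consecutive bonds share a node of color other than $c$, while the first and last bonds have different nonempty sets of nodes of color $c$.
\end{itemize}
A sample is \emph{good} if:
\begin{enumerate}[(G1)]
\item no path on six vertices carries nodes alternating between two colors;
\item there is no return chain;
\item each node lies in at most $\ell/\sqrt g$ special pairs, $g^5\ell$ links and $\ell^3/\sqrt g$ light conflicts;
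\item $\Gamma$ is $(d,b)$-loose.
\end{enumerate}
Subsets of good samples are good.

\begin{lemma}\label{lem:sample}
Some good sample meets every slot.
\end{lemma}

\begin{proof}
We use the counting method of Rosenfeld~\cite{Ros} and Wanless and Wood~\cite{WW}. Let $n(U)$ count the good samples meeting exactly the slots in $U$. We show by induction that $n(U-\sigma)\le\rho\,n(U)$ for $\sigma\in U$.

Take a uniform good sample on $U-\sigma$, and add an independent uniform node $z$ of $\sigma$. It suffices to show that the result is good with probability at least $\frac12$. By induction, a given set $S$ of nodes is present with probability at most $\rho^{|S|}$. If $S$ avoids $\sigma$, this remains true given $z$. Accordingly, the \emph{cost} of a family of extensions is the sum over the family of $\rho^{n}$, where $n$ is the number of nodes added. Any violation of (G1)--(G4) involves $z$.

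\emph{Condition (G1).} The paths through $z$ cost $O(\Delta^5q\rho^5)=o(1)$.

\emph{Condition (G2).} Take a shortest return chain, say for $c$. Its interior bonds have no node of color $c$. After reversing it if necessary, we can expose its bonds so that the first contains $z$, each meets an earlier one, and the final bond of the chain comes last. Initially only $z$ is exposed. Call a step \emph{irregular} if it adds a node and
\begin{itemize}
\item its bond has two colors, both already seen; or
\item its bond is not a sibling pair, and it adds a node at a vertex already seen.
\end{itemize}
Some step is irregular. This is clear if the last step adds a node. Otherwise the last bond is a sibling pair whose $c$-node $z'$ lies in the other end bond, which is a conflict. No earlier sibling pair contains $z'$. Let $z''$ be the first exposed node other than $z'$ at the vertex of $z'$. The later of $z'$ and $z''$ is then added by an irregular step.

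At most $8R$ nodes are exposed. Adding a two-node bond costs $O(Rg^4\ell)$, and only $O(R^2\rho)$ if the step is irregular. A conflict with $i=0,1,2,3$ new vertices can be placed in $G$ in at most $O(R^4)$ times
\[
1,\quad D,\quad \Delta D,\quad \Delta^2D
\]
ways, respectively. It adds at least $\max(i,1)$ nodes. If it has a new color, that color has at most $q$ choices, and an irregular step then adds at least $\max(i+1,2)$ nodes, with $i\le2$. Hence irregular steps cost at most $\Delta^{-2/3+o(1)}$. In a regular step adding a conflict, the new nodes are a diagonal or three nodes, all at new vertices. This costs $O(R^5)(qD^2\rho^2+q\Delta^2D\rho^3)=o(\ell^4)$. So (G2) fails with probability at most $(2R)^2\ell^{8R}\Delta^{-2/3+o(1)}=o(1)$.

\emph{Degrees.} Under (G2), distinct conflicts through a node have distinct second colors. Let $m=\lceil\Lambda^2\rceil$. Consider lists of $m$ distinct special pairs, links or light conflicts through a given node, or of $m$ neighbors of a given link. The costs per entry are, respectively, at most
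\begin{align*}
(\Delta+\Delta^2/D)\rho&=O(\ell/g),& \Delta^2\rho/D_0&=O(g^4\ell),\\
2\Delta^2D_0q\rho^3+mqD^2\rho^2&=O(\ell^3/g),& qD^2\rho^2&=O(g^5\ell^2).
\end{align*}
The term containing $m$ accounts for conflicts that reuse the opposite node. Each cost is $o(Q)$, where $Q\ge2m$ is the required bound, and a violation yields at least $(Q/2)^m$ lists. So a violation together with (G2) has probability at most $e^{-m}$. Only $\Delta^{O(1)}$ nodes and links can be affected by $z$.

\emph{Looseness.} Suppose that $S\subseteq N_\Gamma(e)$ violates the definition for $Y$, and now let $m=\lfloor Y^2/4\rfloor$. Choosing greedily, we find at least $(d/2Y)^m$ ordered $m$-cliques in $S$.

The vertex pairs $u_iv_i$ of such a clique lie among the at most $D$ common neighbors of the vertices of $e$. Moreover, $u_iv_j$ is an edge of $G$ exactly when $i\ne j$. Thus the sequence $(u_i)$ and the \emph{set} $\{v_j\}$ determine the sequence $(v_j)$. The expected number of ordered cliques is therefore at most $(qD^2\rho^2)^m/m!\le d^m/m!$. By Markov's inequality, the violation has probability at most $(2Y)^m/m!\le e^{-m}$. The sum over $Y\ge b$ and over the $\Delta^{O(1)}$ relevant links is $o(1)$.
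\end{proof}

We fix such a sample. From now on, all nodes belong to it.

\subsection{The algorithm}

Let $\theta_1=1$, $K_j=\min\{\Lambda^2,16\delta/\theta_j\}$ and $\theta_{j+1}=\theta_je^{-K_j/4}$. At Step $j$, an uncolored vertex tries about $K_j$ colors. Letting this number grow as uncolored vertices become rare is an idea of Schneider and Wattenhofer~\cite{SW}.

As long as $K_j\le4$, we have $\theta_{j+1}\le\theta_j-2\delta$, so this lasts at most $T/2$ steps. Since $K_{j+1}=\min\{\Lambda^2,K_je^{K_j/4}\}$, the value $\Lambda^2$ is reached after $O(\log^*\Lambda)=o(T)$ further steps. Hence
\begin{equation}\label{eq:theta}
\theta_{T+1}\le e^{-\Lambda^2/4}.
\end{equation}

Each node $z$ draws a time $\tau(z)\in\{1,\dots,T,\infty\}$, equal to $j\le T$ with probability $B^wK_j/\ell$. Thus $\tau(z)=\infty$ with probability $1-o(1)$. Each link starts with weight $x_0$. Step $j$ has four phases, and every random choice uses a seed of the node or link concerned.

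\begin{enumerate}
\item \emph{Selection.} Let $E(z)$ be the set of links joining $z$ to nodes selected at earlier steps. If $\tau(z)=j$, the vertex of $z$ is uncolored and $|E(z)|\le w$, then select $z$ with probability
\[
B^{-w}\prod_{e\in E(z)}x_e^j/m_e^j .
\]
\item \emph{Picking.} A link is \emph{realized} if one of its nodes has just been selected and the other was selected at an earlier step. Pick all realized links. Pick each other link $e$ with probability $(\delta x_e^j-\lambda_e^j)/(1-\lambda_e^j)$.
\item \emph{Acceptance.} Accept each newly selected node, unless it lies in
\begin{itemize}
\item[(R1)] a special pair with both nodes selected;
\item[(R2)] a link with both nodes selected at this step;
\item[(R3)] a light conflict with all nodes selected; or
\item[(R4)] a link realized at this step that has a neighbor picked at this step.
\end{itemize}
A vertex with newly accepted nodes takes the color of one of them.
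\item \emph{Update.} Apply the rule of Theorem~\ref{thm:process} in $\Gamma$.
\end{enumerate}
A rejected node still counts as selected.

It remains to define $m$ and $\lambda$, which we do step by step. The \emph{frozen run} of a color is obtained by setting $\tau=\infty$ on all nodes of that color. The constant $m_e^j$ is the mean of $x_e^j$ in the frozen run of the color of $e$. The function $\lambda_e^j$ of $(x_e^1,\dots,x_e^j)$ is the conditional probability, in the true run, that $e$ is realized at Step $j$ given these weights. The \emph{solo run} of a node is obtained by setting $\tau=\infty$ on the other nodes at its vertex. All runs use the same $m$, the same $\lambda$ and the same remaining seeds.

\begin{lemma}\label{lem:analysis}
For every $j\le T$:
\begin{enumerate}[(i)]
\item $m_e^j\ge x_0/2$ and $\lambda_e^j\le\delta x_e^j$ for each link $e$, so Step $j$ is well defined;
\item in its solo run, each node is accepted at Step $j$ with probability at least $K_j/(2\ell)$;
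\item each vertex is uncolored after Step $j$ with probability at most $\theta_{j+1}$, both in the true run and in the frozen run of the color of any of its nodes.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The accepted nodes contain no special pair and no light conflict, by (R1) and (R3). Suppose they contain a heavy conflict. By (R2), both its diagonals were realized. A realized link has positive weight, so by Theorem~\ref{thm:process}(b) they were realized at the same step. This contradicts (R4). Together with (G1), this shows that the partial coloring is acyclic.

By Lemma~\ref{lem:analysis} and~\eqref{eq:theta}, a vertex stays uncolored with probability at most $e^{-\Lambda^2/4}$. This event depends only on seeds within distance $O(T)$ in $G$. It is thus mutually independent of all but $\Delta^{O(T)}=e^{o(\Lambda^2)}$ of the other such events. By the Local Lemma, with positive probability every vertex is colored.
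\end{proof}

\subsection{Algorithm analysis}

By a \emph{pair} we now mean a special pair, a link, or a diagonal of a conflict. Form a graph $\mathcal G$ whose \emph{objects} are the vertices of $G$, the nodes and the pairs. Join each node to its vertex. Join each node of color $c$ to the pairs containing it by \emph{$c$-edges}. Join the diagonals of each conflict by a \emph{conflict edge}.

One step carries information over distance at most $20$ in $\mathcal G$. So the history of an object is determined by the seeds within distance $r=20T=o(R)$.

No path of length at most $R$ without $c$-edges joins two distinct objects of color $c$. Indeed, along a shortest such path, replace each vertex of $G$ by the sibling pair around it, each conflict edge by its conflict, and each interior pair by a bond containing it. This would give a return chain. It follows that a cycle of length at most $R$ containing a $c$-edge has only $c$-edges. We draw three consequences.

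\begin{enumerate}[({I}1)]
\item In the frozen run of $c$, let the \emph{input} of a $c$-node be the history of its vertex. Let the input of a $c$-link be the history of its weight and of the picks of its neighbors. Nothing travels along $c$-edges in this run, and without them the balls of radius $r$ around objects of color $c$ are disjoint. So the inputs are mutually independent, and independent of the seeds of the $c$-nodes.

A node or pair transmits nothing from the $c$-edges to its ball until all its nodes are selected. Up to the acceptance phase of that step, its input therefore agrees with the true history. In particular, the selections of color $c$ can be computed from the inputs and the seeds of the $c$-nodes. Passing to the solo run of a $c$-node changes only the input of that node.

\item A vertex $v$ of $G$ lies on no cycle of length at most $R$ in $\mathcal G$. So, as long as $v$ is uncolored, its nodes follow their solo runs, and their outcomes in these runs are independent.

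\item For a pair $f$, delete the conflict edges at $f$, and let $\omega_f$ consist of the seeds then within distance $r$ of $f$, except the update seeds of $f$. Until both nodes of $f$ are selected, the only information entering through the deleted edges is the weight of $f$, and none enters if $f$ is not a link. So the selections of these nodes and the picks of $f$ up to Step $j$ are functions of $\omega_f$ and, for a link, of $x_f^1,\dots,x_f^j$.

If distinct pairs $f,f'$ are joined by a path of at most $3r$ conflict edges, then $\omega_f$ and $\omega_{f'}$ are disjoint. Otherwise a short cycle would pass through $f$ or $f'$ along one conflict edge and one colored edge.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:analysis}]
We proceed by induction on $j$.

\emph{The law of the weights.} Suppose that Steps $1,\dots,n$ are well defined, and fix a link $e$. For $i=1,\dots,n$, reveal the picks and then the update seeds of Step $i$ within $\Gamma$-distance $10(n-i+1)$ of $e$. By Theorem~\ref{thm:process}(a), the weights $x^i$ in this ball are determined by what was revealed earlier.

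By (I3), any outcome of the earlier revelations imposes a separate condition on each $\omega_f$: when fed certain weights, $f$ is or is not picked at certain steps. Hence the picks of Step $i$ in the ball are conditionally independent. If $x_f^i>0$, then $f$ has not yet been picked, so its conditional probability of being picked depends only on its own weights. By the definition of $\lambda$, this probability is $\delta x_f^i$. Thus everything revealed has the same law as in Theorem~\ref{thm:process}(d).

Write $X_e^i$ for the weights of $e$ in its frozen run. They equal $x_e^i$ until $e$ is realized, and $x_e^i=0$ afterwards. Taking $n=j-1$, we obtain $m_e^j\ge\E x_e^j\ge x_0/2$. In particular, all the ratios used in the selection phase are at most $B$.

\emph{The law of one color.} Work in the true run or in the solo run of a $c$-node. For a $c$-node $z$, let $\eta_z$ be $K_j/\ell$ times the probability that its input shows an uncolored vertex at the start of Step $j$. By induction, $\eta_z\le16\delta/\ell$, except that $\eta_z=K_j/\ell$ for the solo node.

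Condition on all selections of color $c$ before Step $j$. This imposes one condition for each node $z$. It involves the seeds and the input of $z$, and the inputs of the links joining $z$ to nodes selected strictly before $z$ (before Step $j$, if $z$ is unselected). These groups of variables are disjoint, and hence independent by (I1).

The selection of an unselected node $z$ at Step $j$ depends on its own group. If $|E(z)|\le w$, then this event of the group has probability exactly $\eta_z$, since each $X_e^j/m_e^j$ has mean $1$. It implies the condition imposed on $z$, which has probability at least $\frac12$. Therefore:
\begin{quote}
$(*)$ The unselected $c$-nodes are selected at Step $j$ independently. The probability for $z$ lies in $[\eta_z,2\eta_z]$ if $|E(z)|\le w$, and is $0$ otherwise. If we also condition on the input of one link $e$, the same holds, with both bounds multiplied by $X_e^j/m_e^j$ when $e\in E(z)$.
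\end{quote}
The same applies at earlier steps. In particular, a node other than the solo node is selected by Step $j$ with probability at most $32/\ell$.

In the true run, given its input, $e$ is thus realized at Step $i\le j$ with probability
\[
O\left(\frac{\delta X_e^i}{\ell^2m_e^i}\right)=O(\delta X_e^i/g).
\]
The sum of these bounds is $o(1)$. Observing true weights with $x_e^j>0$ amounts to observing the same frozen weights and no earlier realization. Hence $\lambda_e^j=O(\delta x_e^j/g)$. Also $\lambda_e^j=0$ when $x_e^j=0$. This proves (i).

\emph{Acceptance.} In the solo run of $z$, we have $\E|E(z)|\le32g^5=o(w)$, and $z$ is selected before Step $j$ with probability $o(1)$. So it is selected at Step $j$ with probability at least $(1-o(1))K_j/\ell$. We bound the probability that it is selected and rejected, in units of $K_j/\ell$.

By $(*)$ and (G3), (R1) contributes $O(g^{-1/2})$ and (R2) contributes $O(g^5\delta)$.

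For (R3), let $e\ni z$ and $f$ be the diagonals of a light conflict. By (I3), the selections in a pair that is not a link depend only on its own $\omega$. Those in a link depend only on the $\omega$'s and update seeds of links within $\Gamma$-distance $r$. As one of $e,f$ is not a link, the selections in $e$ and in $f$ are independent, and those in $f$ are as in the true run. The conflict contributes $O(\ell^{-3})$, so (R3) contributes $O(g^{-1/2})$.

For (R4), let $e\ni z$ be a link, and let $Z$ indicate that a neighbor of $e$ is picked at Step $j$. The law of the weights, now with $n=j$, gives $\E[x_e^jZ]\le\delta wx_0$ in the true run. The frozen value of this product differs only if $e$ was realized earlier, which has probability at most $x_0$. So its mean is at most $x_0(\delta w+B/d)\le3\delta wm_e^j$. By $(*)$, (R4) contributes $O(g^5\delta w)$.

All four contributions are $o(1)$, which proves (ii). Finally, by (I2), any $\ell-1$ nodes at a vertex all fail in their solo runs up to Step $j$ with probability at most
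\[
\Big(1-\sum_{i\le j}\frac{K_i}{2\ell}\Big)^{\ell-1}\le\theta_{j+1}.
\]
By (I1), freezing the color of the remaining node does not affect them. This proves (iii).
\end{proof}

\section{General method}\label{sec:general}

We turn to Theorem~\ref{thm:process} and keep only its notation. Asymptotics now refer to $w\to\infty$. Picking $f$ destroys the weight on $N(f)$, and we compensate by a boost $a_f$ on non-neighbors of $f$.

\begin{lemma}\label{lem:drift}
Let $A\ge b$ be an integer with $A^{\exp(w^{340})}\le d$, and put $A^*=A^{\exp(w^{333})}$. Let $x$ be weights in $(0,A/d]$ on a $(d,b)$-loose graph, with $x(N(e))\le w$ for all $e$. There are random functions $a_f$ on the vertices, with values in $[0,A^*]$, such that:
\begin{enumerate}[(i)]
\item $a_f$ vanishes on $N(f)$ and beyond distance $3$ from $f$, and its law depends only on the weighted ball of radius $5$ around $f$;
\item $\sum_fx_fa_f(e)\le3w^6$ for every $e$;
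\item with $h_f=a_f-\one_{N(f)}$, for every $e$ the \emph{drift}
\[
\sum_fx_fh_f(e)\sum_{e'\in N(e)}x_{e'}h_f(e')
\]
has expectation at most $5$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Start with $A=b$, and raise $A$ to the power $\lceil\exp(w^{334})\rceil$ after each step. Then $A^{\exp(w^{340})}\le B$ throughout. At each step, apply Lemma~\ref{lem:drift} to the vertices of positive weight. Each picked $f$ draws its own independent copy of $a_f$. Put $\beta_e=\sum_fx_f\E a_f(e)$. Let $y_e=0$ if a neighbor of $e$ is picked, and otherwise let
\[
y_e=x_e\,\frac{1+\sum_{f\text{ picked}}a_f(e)}{(1+\delta\beta_e)\prod_{f\in N(e)}(1-\delta x_f)}.
\]
The new weight $x'_e$ is $0$ if $e$ is picked, if $y_e>(A^*)^2x_e$, or if $y(N(e))>w$. Otherwise it is $y_e$. Properties (a)--(c) follow.

Assume now that the picks are as in (d), and condition on the past. Then $\E y_e=x_e$, which gives the upper bound in (d). Also $\E y_e^2\le A^*x_e^2$.

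For adjacent $e,e'$, put
\[
J=\sum_fx_f\E[a_f(e)a_f(e')],\qquad H=\sum_fx_f\E[h_f(e)h_f(e')].
\]
Let $\tilde\beta_e,\tilde\beta_{e'}$ be the sums defining $\beta_e,\beta_{e'}$, restricted to $f\notin N(e)\cup N(e')$. Then
\[
H=x(N(e)\cap N(e'))-(\beta_e-\tilde\beta_e)-(\beta_{e'}-\tilde\beta_{e'})+J,
\]
and independence gives
\begin{align*}
\frac{\E[y_ey_{e'}]}{x_ex_{e'}}
&\le\frac{(1+\delta\tilde\beta_e)(1+\delta\tilde\beta_{e'})+\delta J}
{(1+\delta\beta_e)(1+\delta\beta_{e'})\prod_{f\in N(e)\cap N(e')}(1-\delta x_f)}\\
&=1+\delta H+O\big(\delta^2(w^{12}+w^6J)\big).
\end{align*}
By the lemma, $\sum_{e'\in N(e)}x_{e'}H\le5$, and hence $\sum_{e'\in N(e)}x_{e'}J=O(w^7)$. Thus
\[
\E[y_e\,y(N(e))]\le x_e\big(x(N(e))+6\delta\big).
\]

Consider the potential $\Phi_e=x_e(w-x(N(e)))$. The first two truncations remove from $e$ an expected weight of at most $2x_e/A^*$, by the bound on $\E y_e^2$ and since $e$ is picked with probability at most $A/d$. The third applies only when $y_e(w-y(N(e)))\le0$. Truncating neighbors can only increase the potential. Hence $\E\Phi'_e\ge\Phi_e-7\delta x_e$. Summing over the steps,
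\[
w\,\E x_e^j\ge\E\Phi_e^j\ge x_0(3w/4-7)\ge wx_0/2.\qedhere
\]
\end{proof}

\section{Bounding the drift}\label{sec:drift}

This section proves Lemma~\ref{lem:drift}. We group vertices into classes that see the rest of the graph alike. When a member $f$ of a class is picked, the destroyed weight is replaced by similar weight not adjacent to $f$. This is impossible for vertices adjacent to almost the whole class. Their weight is moved instead to non-neighbors of $f$ within the class, in the spirit of Zykov symmetrization~\cite{Zyk}. Put
\[
k=w^5,\quad\gamma=w^{-12},\quad\alpha=w^{-80},\quad\varepsilon=\alpha^3,\quad t=\alpha^{-2},\quad A_i=A^{5^{it^2}}.
\]

\subsection{The classes}

Make each vertex $o$ an \emph{anchor} independently with probability $w^2x_o$. Independently, choose $i$ uniformly in $\{1,\dots,w^{12}\}$. Let $N'(o)$ be the set of neighbors of $o$ that are adjacent to at most $k$ anchors. Two anchors $o,o'$ are \emph{close} if $x(N'(o)\cap N'(o'))\ge1/A_i$, and \emph{far} if this weight is less than $1/A_{i+1}$.

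A vertex is \emph{typical} if it is adjacent to at most $k$ anchors, any two of which are close or far. The expected number of adjacent anchors is at most $w^3$, and two anchors are neither close nor far for at most one $i$. So each vertex is atypical with probability at most $2w^{-2}$.

For typical $f$, split the anchors in $N(f)$ into connected components under closeness. Let $\Omega_S$ be the set of typical $f$ for which $S$ is one of these components. For a fixed anchor $o$, the sets $\Omega_S$ with $o\in S$ are disjoint subsets of $N(o)$. At most $A_i^{2k}$ of them are nonempty, since an anchor is close to at most $kwA_i$ others.

For a nonempty set $C$, let $\nu_C$ be the probability measure on $C$ proportional to $x$, and put $p_C(e)=\nu_C(N(e))$. Then $\sum_ex_ep_C(e)\le w$. Call $C$ \emph{regular} if every $[0,1]$-valued $\phi$ with $\sum_ex_e\phi(e)\le w$ satisfies
\[
\E_{f\sim\nu_C}\Big|\sum_ex_e\phi(e)\big(\one_{N(f)}(e)-p_C(e)\big)\Big|\le\varepsilon .
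\]
We partition each nonempty $\Omega_S$ by an energy increment, as in~\cite{FK}. While the irregular parts carry more than a fraction $\varepsilon$ of its weight, split each of them according to the sign of a violating sum. By Cauchy--Schwarz, each round increases the weighted mean of $\sum_ex_ep_C(e)^2\in[0,w]$ by at least $\varepsilon^3/w$. So we finish with at most $2^{w^2/\varepsilon^3}\le A_i$ parts.

The \emph{classes} are the regular parts of weight at least $\mu=A_i^{-3k}$. They have the following properties.
\begin{enumerate}[(C1)]
\item Each class lies in a neighborhood, and each vertex lies in at most $k$ classes. Consequently $\sum_Cx(C)p_C(e)\le kw$ for every $e$.
\item Distinct classes intersect in weight less than $1/A_{i+1}$. Indeed, if they share a vertex, they come from different components at that vertex, whose anchors are far.
\item For each anchor $o$, the parts of the sets $\Omega_S$ with $o\in S$ that are not classes have total weight at most $\varepsilon w+A_i^{2k+1}\mu\le2\varepsilon w$.
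\end{enumerate}

\subsection{The boosts}

Put $Y=\mu^{-2}$, $Z=Y^{4^{t^2}}$ and $M=Z^2$, so that $M^{10}\le A_{i+1}\le A^*$. Fix a class $C$, and write $\nu,p$ for $\nu_C,p_C$. Let
\[
F=\{e:p(e)>1-\alpha\},\qquad s=x(F)\le2w,\qquad r_f=\one_{N(f)}-p,
\]
\[
\langle\phi,\psi\rangle=\sum_{e\notin F}\frac{x_e\phi(e)\psi(e)}{1-p(e)}.
\]
Then $\|r_f\|^2\le2w/\alpha$. For $f\sim\nu$, the definition of $F$ and regularity give
\begin{equation}\label{eq:reg}
\E\,x(F\setminus N(f))\le\alpha s,\qquad \E|\langle r_f,\phi\rangle|\le\alpha^2,
\end{equation}
whenever $\phi$ is $p$ or the indicator of a neighborhood. Hence the set
\[
C^\circ=\{f\in C:\ x(F\setminus N(f))\le2w\sqrt\alpha,\ |\langle r_f,p\rangle|\le\sqrt\alpha\}
\]
has $\nu(C^\circ)\ge1-\sqrt\alpha-\alpha^{3/2}$.

Call an independent set $I\subseteq C^\circ$ \emph{balanced} if $|I|>t$ and, for each $e\in I$, the mean of $\langle r_e,r_f\rangle$ over $f\in I-e$ is at least $-\sqrt\alpha$.

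\begin{claim}\label{cl:pack}
There is a nonnegative combination $\kappa$ of the uniform distributions on ordered pairs of distinct elements of balanced sets, such that $\kappa$ has total mass at least $1-2\sqrt\alpha$, its marginals are at most $\nu$, and $\kappa(f,e)\le M\nu(f)x_e$ for all $f,e$.
\end{claim}

\begin{proof}
First, every independent set of size $t^2$ in $C^\circ$ contains a balanced set. Indeed, deleting a violating element from a set of size $n>t$ increases $\|\sum r_f\|^2$ by at least
\[
2\sqrt\alpha(n-1)-2w/\alpha\ge\sqrt\alpha(n-1).
\]
If we reached size $t$, this squared norm would be at least $\sqrt\alpha\,t^4/3>2wt^2/\alpha$, which is impossible.

Take $\kappa$ of maximum mass subject to the two upper bounds. Let $S$ be the set of $f\in C^\circ$ with $x_f\ge\alpha\mu/d$ whose marginal constraint is not tight. Since $|C|\le d$, the vertices of smaller weight have $\nu$-measure at most $\alpha$. It therefore suffices to show that $\nu(S)<\alpha$.

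Otherwise $|S|\ge\alpha\mu d/A\ge d/Y$. Each $f\in S$ has at most $d/(M\alpha\mu)\le d/Z$ partners in $S$ with a tight pair constraint. Apply looseness with $Y,Y^4,Y^{16},\dots$ in turn, each time passing to the non-neighbors of the chosen element and removing its tight partners. This gives an independent set of size $t^2$ with no tight constraint. A balanced subset of it can be added to $\kappa$ with a small coefficient, a contradiction.
\end{proof}

If a set $U$ contains a fraction $y$ of a balanced set, then it contains a fraction at least $y^2-1/t$ of its pairs. By convexity, every $U$ satisfies
\begin{equation}\label{eq:psd}
\kappa(U\times U)\ge\nu(U)^2-5\sqrt\alpha .
\end{equation}
For $f\in C$, put $\zeta_f(e)=\kappa(f,e)/\nu(f)$. This measure has mass at most $1$, and $x_f\zeta_f(e)=x_e\zeta_e(f)$ for $e\in C$. Define
\begin{equation}\label{eq:boost}
a_{f,C}(e)=\one_{e\notin F\cup N(f)}\,\frac{p(e)}{1-p(e)}+\frac{s\,\zeta_f(e)}{x_e},
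\qquad a_f=\sum_{C\ni f}a_{f,C}.
\end{equation}
Then $a_f\le k(1/\alpha+2wM)\le A^*$. We choose each partition and each $\kappa$ by a fixed rule from $i$, the set concerned, and the weights on it and on its neighbors. This gives part (i) of Lemma~\ref{lem:drift}. Part (ii) follows from (C1), since
\[
\sum_{f\in C}x_fa_{f,C}(e)\le x(C)p_C(e)+2w\one_{e\in C}.
\]

\subsection{The estimate}

Fix $e$, and let $U=N(e)$. Put
\[
c(f)=x(U\cap N(f)),\qquad \pi_C(f)=\sum_{e'\in U}x_{e'}a_{f,C}(e'),
\]
\[
u_C(f)=\pi_C(f)-c(f),\qquad u(f)=\sum_{C\ni f}\pi_C(f)-c(f).
\]
The drift equals $\sum_fx_fa_f(e)u(f)-\sum_{f\in U}x_fu(f)$. Both $|u|$ and $|u_C|$ are $O(kw/\alpha)$. Call a class \emph{main} if $p_C(e)\ge\gamma$. By (C1), the weights of the main classes sum to at most $kw/\gamma=w^{18}$.

\paragraph{Separating the classes.}
Call $C$ \emph{relevant} if it is main or $\max_f\pi_C(f)\ge\gamma$. By (C1) and Claim~\ref{cl:pack},
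\[
\sum_Cx(C)\max_f\pi_C(f)\le kw^2/\alpha+2kw^3M.
\]
So there are at most $M^3$ relevant classes. For any class $C$, let $X_C$ be the set of its elements that lie in another relevant class. By (C2), $x(X_C)\le M^{-7}\le M^{-6}x(C)$.

On $C$ we have $u\ge u_C$, and on $C\setminus X_C$ we have $u\le u_C+k\gamma$. The error $k\gamma$ adds at most $3w^6k\gamma=o(1)$ to the drift. The sets $X_C$ also add $o(1)$, because
\[
\sum_C\sum_{f\in X_C}x_fa_{f,C}(e)+\sum_{C\text{ main}}x(X_C)\le M^{-4}.
\]
This also accounts for vertices lying in several main classes. Let $U_0$ be the set of elements of $U$ in no main class. The drift is then at most
\begin{equation}\label{eq:split}
\sum_{f\in U_0}x_fc(f)+\sum_C\sum_{f\in C}x_fa_{f,C}(e)u_C(f)-\sum_{C\text{ main}}\ \sum_{f\in C\cap U}x_fu_C(f)+o(1).
\end{equation}

\paragraph{Vertices in no main class.}
The vertices with $c(f)<1/w$ contribute at most $1$ to the first sum. Any other $f\in U$ is typical and adjacent to an anchor in $U$, except with probability $2w^{-2}+e^{-w}$. For each anchor $o$, the typical vertices in $U_0\cap N(o)$ have weight at most $2\varepsilon w+\gamma w$, by (C3) and the definition of a main class. The expected number of anchors in $U$ is at most $w^3$. As $c\le w$, the first sum has expectation at most
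\[
1+w\big(w(2w^{-2}+e^{-w})+w^4(2\varepsilon+\gamma)\big)\le4 .
\]

It remains to bound the rest of~\eqref{eq:split} above by $o(1)$, for every choice of the anchors and of $i$. Fix a class $C$. From now on $\E$ refers to $f\sim\nu$. By~\eqref{eq:boost},
\[
u_C(f)=-\langle r_f,\one_U\rangle+v(f),\qquad\text{where } v(f)=s\,\zeta_f(U)-x(U\cap F\cap N(f)).
\]
Since $\zeta_f=0$ for $f\notin C^\circ$, every $f\in C$ satisfies
\begin{equation}\label{eq:v}
v(f)\le x(F\setminus U)+2w\sqrt\alpha .
\end{equation}

\paragraph{The second term of the boost.}
This term contributes only if $e\in C^\circ$, and then it gives $s\sum_f\zeta_e(f)u_C(f)$. Write $\one_U=r_e+p$. For $f\in C^\circ$, inequality~\eqref{eq:v} yields
\[
u_C(f)\le-\langle r_f,r_e\rangle+O(w\sqrt\alpha).
\]
As $\kappa$ is made of balanced sets, the contribution is at most $O(w^2\sqrt\alpha)$. At most $k$ classes contain $e$, so the total is at most $o(1)$.

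\paragraph{The remaining terms.}
Write $P=p(e)=\nu(U)$. Divided by $x(C)$, the first term of the boost contributes
\[
Q_1=\frac{P}{1-P}\,\E[\one_{f\notin U}u_C(f)]
\]
if $e\notin F$, and $Q_1=0$ if $e\in F$. If $C$ is not main, then $Q_1\le2P(\alpha^2+2w\gamma)$, by~\eqref{eq:reg} and $\E\zeta_f(U)\le P$. By (C1), these classes contribute at most $O(kw^2\gamma)=o(1)$ in total.

If $C$ is main, we must add $Q_2=-\E[\one_{f\in U}u_C(f)]$. By~\eqref{eq:reg} and~\eqref{eq:psd},
\[
Q_2\le P\,x(U\cap F)-sP^2+O(w\sqrt\alpha).
\]
If $1-P\ge\alpha^{1/4}$, the same two inequalities give
\begin{align*}
Q_1&\le\frac P{1-P}\Big(s(P-P^2)-(1-P)\,x(U\cap F)+O(w\sqrt\alpha)\Big)\\
&=sP^2-P\,x(U\cap F)+O(w\alpha^{1/4}).
\end{align*}
If $1-P<\alpha^{1/4}$, then~\eqref{eq:reg} and~\eqref{eq:v} give $Q_1\le\alpha+x(F\setminus U)+2w\sqrt\alpha$, whether or not $e\in F$. Hence $Q_1+Q_2\le s(1-P^2)+O(w\sqrt\alpha)$.

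In both cases $Q_1+Q_2\le O(w\alpha^{1/4})=O(w^{-19})$. The weights of the main classes sum to at most $w^{18}$, so they contribute at most $o(1)$. The expected drift is therefore at most $4+o(1)\le5$. This proves Lemma~\ref{lem:drift}.\qed

\section{Conclusion}

The largest acyclic chromatic number and the largest acyclic choice number at maximum degree $\Delta$ both lie between $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ and $\Delta^{4/3}/(\log\log\Delta)^{1/10000}$. We expect the lower bound to give the right order, but we have not proved this.

The second logarithm comes from Theorem~\ref{thm:process}, where each step raises the bound $A$ to a power, so that $\log B$ is exponential in a power of $w$. A natural next question is whether the graphs $\Gamma$ of Section~\ref{sec:acyclic} admit a weight process with $\log B$ polynomial in $w$.

\end{document}
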